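\documentclass[11pt,fleqn]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\veps}{\varepsilon}
\newcommand{\E}{{\mathbb E}}
\newcommand{\etal}{{\it{et al.\ }}}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ddim}{ddim}
\DeclareMathOperator{\OPT}{OPT}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{A simple near-linear time approximation scheme for \\
Steiner forest in doubling spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Bartal and Gottlieb \cite{BG-21} that
Steiner forest in doubling spaces has a deterministic approximation scheme
with runtime $n \cdot 2^{(1/\veps)^{O(\ddim^2)} (\log\log n)^2}$.
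Our algorithm is a single dynamic program, and uses no banyan, light spanner,
prize-collecting clustering or reduction to sparse instances.
It also lowers the factor $(1/\veps)^{O(\ddim^2)}$ in the exponent to
$(2^{\ddim}/\veps)^{O(\ddim)}$.
\end{abstract}

\section{Introduction}

An instance of the Steiner forest problem consists of an $n$-point metric space
$(S,d)$ and a list $L$ of {\em terminal pairs} from $S$. A graph on $S$ is
{\em feasible} if it connects the two points of every terminal pair, and we
seek a feasible graph of least total length. Pairs that close a cycle in $L$
are redundant, so we take $|L|<n$.

In general metrics the problem is APX-hard \cite{CC-08}, and the approximation
factor $2$ of Agrawal \etal \cite{AKR-95} was improved only recently
\cite{AGHJM-25,GT-25}. Approximation schemes are known for the Euclidean plane
\cite{BKM-15}, for planar graphs \cite{BHM-11,EKM-12} and for graphs of bounded
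treewidth \cite{BHM-11,FL-24}. For spaces of constant doubling dimension
$\ddim$, Chan \etal \cite{Chan-16} gave a randomized polynomial-time scheme,
and Bartal and Gottlieb \cite{BG-21} then gave a deterministic one running in
near-linear time.

The proof of Bartal and Gottlieb is the only one we know for their theorem, and
it has five stages. It applies the prize-collecting clustering of
\cite{BHM-11,EKM-12}, selects a light set of Steiner points by means of a
structure theorem for Steiner trees, and builds on these points a light spanner
\cite{G-15,BLW-19}, called a forest banyan. It then breaks the banyan into
sparse graphs, and finally runs a dynamic program that records which
subclusters reach which portals in a two-tier clustering.

\paragraph{Our contribution.}
We show that the first four stages can be dropped, and the last one simplified.

\begin{theorem}\label{thm:main}
For every $0<\veps\le\frac12$, a $(1+\veps)$-approximate Steiner forest can be
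computed deterministically in time
$n \cdot 2^{(2^{\ddim}/\veps)^{O(\ddim)} (\log\log n)^2}$,
and so in time $n \cdot 2^{(1/\veps)^{O(\ddim^2)} (\log\log n)^2}$.
\end{theorem}

The second bound is the main theorem of \cite{BG-21}. (We do not treat their
faster algorithms for the special case of Steiner tree.) Besides the packing
property, the only result we quote is the construction of a sparse $2$-spanner,
which serves only for the routine reduction to polynomial aspect ratio. The
proof has three ingredients:

\begin{itemize}
\item
We let the solution buy {\em roots}, and count a pair as served if each of its
points reaches some root whose price is at least the length of the pair. The
prices pay for actually connecting these pairs afterwards
(Section~\ref{sec:roots}). Every portal will lead to a root, so a terminal with
a nearby partner may use any portal, and we need not record which one.
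\item
We round the clusters of each level to much finer fixed cells. A nested
intersection of clusters is then determined by a few cells and its last
$O(\log\log n)$ clusters, so the dynamic program can try every choice of radii
(Sections~\ref{sec:clustering} and~\ref{sec:dynamic}).
\item
We patch the optimal forest directly, however dense it is
(Sections~\ref{sec:construction} and~\ref{sec:cost}). The cost is charged to the
decrease in the length of the forest as that length is measured at coarser and
coarser scales. These charges telescope, which avoids the usual loss of a factor
$\log n$.
\end{itemize}

Portals and patching are due to Arora \cite{A-98}, and were adapted to doubling
spaces by Talwar \cite{T-04}. From Bartal \etal \cite{BGK-16} we take
net-respecting rerouting, and the idea of conditioning a random radius on the
optimal solution and letting the dynamic program guess it. Clusters formed from
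much smaller ones appear in \cite{BG-13,BG-21}. Roots are a way to account for
the known device of merging nearby trees and charging the smaller one
\cite{BKM-15,BHM-11}; compare also the width potential of Gro{\ss} \etal
\cite{GGKMSSV-18}. Our measure of length is a discrete Hausdorff content, and
Lemma~\ref{lem:coarea} is a form of Eilenberg's coarea inequality (see
\cite{F-69}). Related potentials, based on sums of diameters, are used to bound
the weights of spanners and banyans in \cite{BLW-19,BG-21}.

\section{Preliminaries and notation}\label{sec:prelim}

\paragraph{Graphs.}
All graphs have their vertices in $S$, and loops and repeated edges are
ignored. We write $V(F)$ for the vertex set of $F$, $w(F)$ for its total length
(or weight), and $\OPT$ for the least weight of a feasible graph. $B(x,r)$ is
the closed ball of radius $r$ about $x$. Distances are evaluated in constant
time, logarithms are in base $2$, and $n\ge4$. It suffices to obtain an
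approximation factor of $1+O(\veps)$.

\paragraph{Doubling dimension and nets.}
We are given an integer $\ddim\ge1$ such that every ball can be covered by
$2^{\ddim}$ balls of half its radius. We write $a\lesssim b$ for
$a\le 2^{O(\ddim)}b$. Iterating the definition gives the {\em packing
property}: for $s\ge1$, a set of diameter at most $2^sr$ whose points are at
mutual distance at least $r$ has $2^{O(s\ddim)}$ points.

An {\em $r$-net} is a maximal set of points at mutual distance at least $r$.
Nested nets at successively halved scales $r$ can be built greedily from the top
down, with each point keeping a list of the $2^{O(\ddim)}$ net points within
distance $O(r)$ of it (compare \cite{KL-04}). The lists of one scale supply the
candidates for the next, so each scale takes time $2^{O(\ddim)}$ per point.

\paragraph{Aspect ratio.}
We may assume that all nonzero distances lie in $[2,4n^3/\veps]$. Indeed, let
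$\ell$ be the length of the longest terminal pair, so that
$\ell\le\OPT\le n\ell$. By \cite{GR-08}, a graph on $S$ that preserves all
distances within a factor of $2$ can be computed deterministically in time
$2^{O(\ddim)}n\log n$. Delete its edges longer than $2n\ell$. The points of any
tree of an optimal forest remain in one component, so we can solve the
components separately, and each has diameter at most $2n^2\ell$. Within each
component, move every point to the nearest point of an $(\veps\ell/n)$-net. In
total this raises the optimum by at most $2\veps\ell$, and reconnecting the
original points costs at most $\veps\ell$. Now rescale. From here on $S$ is one
of these nets, while $n$ remains the original number of points.

\paragraph{Cells and centers.}
For every integer $j$ we fix a partition of $S$ into {\em $j$-cells} of diameter
at most $2^j$, such that each $j$-cell is a union of $(j-1)$-cells and, for
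$s\ge1$, a set of diameter at most $2^{j+s}$ meets $2^{O(s\ddim)}$ $j$-cells.
For $j\le1$ the cells are singletons. For the others, link each point of the
$2^{a-1}$-net to a nearest point of the $2^a$-net ($a\ge1$), and let a $j$-cell
consist of the points with a given ancestor in the $2^{j-2}$-net.

Let $\ell(u)$ be the length of the longest terminal pair containing $u$, or $0$
if there is none. Order $S$ once and for all by decreasing $\ell(u)$, and call
the first point of a cell its {\em center}. Let $c_j(u)$ be the center of the
$j$-cell of $u$, and let $N_j$ be the set of centers of all $j$-cells. Then
$N_{j+1}\subseteq N_j$ and $\ell(c_j(u))\ge\ell(u)$.

\paragraph{Parameters.}
For a sufficiently large integer constant $\kappa$, set
\[
t=\kappa\lceil \ddim+\log(1/\veps)\rceil,\quad
k=2^{\kappa t\ddim},\quad
m=t+\lceil\log(n\diam(S))\rceil,\quad
h=2t+\lceil\log m\rceil .
\]
The constants hidden by $\lesssim$ never depend on $\kappa$. We may therefore
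assume that each quantity below which is $\lesssim t2^{-t}$ is at most
$\veps^2/8$, that each which is $\lesssim1$ is at most $k/2$, and that a ball of
radius $2^{i+2}$ contains at most $k$ points of $N_{i-2t}$. Note also that
$m2^{-h}\le2^{-t}$.

\section{Forests with roots}\label{sec:roots}

In this section we replace feasibility by conditions that can be checked one
level at a time. We first move long terminal pairs to the centers of large
cells (Section~\ref{sec:pairs}), and then define the objects over which the
dynamic program will optimize (Section~\ref{sec:plans}). Both steps rest on the
following observation.

\begin{lemma}\label{lem:merge}
Let $F$ be a graph with vertex set $S$, and give each of its components a
nonnegative budget. Let $M$ be a set of pairs such that, whenever
$\{u,v\}\in M$ is not connected by $F$, the components of $u$ and $v$ both have
budget at least $d(u,v)$. Then in linear time we can connect all pairs of $M$ by
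adding edges whose total weight is at most the sum of the budgets.
\end{lemma}

\begin{proof}
View $M$ as a graph on the components of $F$, and add a spanning forest of this
graph. Orient each of its trees toward one vertex, and charge every edge to the
component that it leaves.
\end{proof}

\subsection{Net-respecting terminal pairs}\label{sec:pairs}

\begin{lemma}\label{lem:pairs}
We can replace $L$ by a list $L'$ of $O(|L|\log(n/\veps))$ pairs satisfying
\begin{enumerate}
\item
Approximation: Every graph feasible for $L'$ is feasible for $L$, and the
optimum for $L'$ is at most $(1+\veps)\OPT$.
\item
Endpoints: If $\{u,v\}\in L'$ and $2^j\le\veps d(u,v)/2$, then $u,v\in N_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\{u,v\}\in L$ let $b=\lfloor\log(\veps d(u,v))\rfloor$. If $b\le0$ keep the
pair. Otherwise replace it by the pairs of consecutive distinct points in
\[
u=c_0(u),\ c_1(u),\ \ldots,\ c_b(u),\ c_b(v),\ \ldots,\ c_1(v),\ c_0(v)=v .
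\]
The middle pair $\{c_b(u),c_b(v)\}$ (or the kept pair) lies in $N_b$ and has
length at most $2d(u,v)$. A side pair, say $\{c_a(u),c_{a+1}(u)\}$, lies in
$N_a$ and has length at most $2^{a+1}$. This gives (ii).

Feasibility for $L'$ clearly implies feasibility for $L$. Take an optimal forest
for $L$, and give each of its trees $T$ the budget $\veps w(T)$. The tree
containing $c_a(u)$ weighs at least $\ell(c_a(u))\ge\ell(u)\ge d(u,v)$, and
likewise for $c_a(v)$. Side pairs have length at most $\veps d(u,v)$, so
Lemma~\ref{lem:merge} connects all of them at a total cost of at most
$\veps\OPT$. The middle pair is then connected too, through $u$ and $v$.
\end{proof}

From now on $L$ and $\OPT$ refer to the new list. The centers are unchanged.

\subsection{Plans}\label{sec:plans}

A {\em root of level $i$} is a point bought at the price $\rho_i=2^{i-t}$. The
{\em level} of a terminal pair $\{u,v\}$ is the least $i$ with
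$d(u,v)\le\rho_i$, and lies between $1$ and $m$. Since $2^{-t}\le\veps/4$,
Lemma~\ref{lem:pairs}(ii) shows that
\begin{equation}\label{eq:ends}
\text{both points of a terminal pair of level at least $i$ lie in $N_{i-2t}$.}
\end{equation}

A {\em configuration} of level $i$ is a triple $(A,P,R)$ consisting of a
{\em region} $A\subseteq S$, a set of {\em portals} $P\subseteq S$, and a set
$R$ of pairs of points. It stands for the following task: connect every pair of
$R$, and serve the points in $A$ of all terminal pairs of level at most $i$,
given that each portal already leads to a root of level above $i$.

\begin{definition}\label{def:step}
A {\em step} from a configuration $(A,P,R)$ of level $i\ge1$ consists of a set
$Y$ of edges, a set $Q$ of roots of level $i$, and {\em child} configurations
$(A_a,P_a,R_a)$ of level $i-1$. We require that $A\subseteq\bigcup_aA_a$, and
that the graph $G=Y\cup\bigcup_aR_a$ connect
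\begin{enumerate}
\item every pair of $R$;
\item every point of $\bigcup_aP_a$ to some point of $P\cup Q$; and
\item $u$ to some point of $\{v\}\cup P\cup Q$, whenever $u\in A$ and $\{u,v\}$
is a terminal pair of level $i$.
\end{enumerate}
The step costs $w(Y)+\rho_i|Q|$. A {\em plan} for the configuration is a step
from it together with a plan for each child. A configuration of level $0$ has
the empty plan if $R=\emptyset$, and no plan otherwise. The cost of a plan is
the sum of the costs of all its steps.
\end{definition}

A {\em full plan} is a plan for the level-$m$ configuration
$(S,\emptyset,\emptyset)$.

\begin{lemma}\label{lem:sound}
Given the edges and roots bought by a full plan, we can find in linear time a
feasible graph whose weight is at most the cost of the plan.
\end{lemma}

\begin{proof}
We claim that the edges bought by a plan for a level-$i$ configuration $(A,P,R)$
connect every pair of $R$, and that for every terminal pair $\{u,v\}$ of level
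$j\le i$ with $u\in A$, they connect $u$ to $v$, to a point of $P$, or to a
bought root of level at least $j$. This is vacuous for $i=0$. For $i\ge1$, by
induction the edges connect all pairs of each $R_a$, and hence whatever $G$
connects. The claim now follows from (i) for $R$, from (iii) for $j=i$, and from
induction and (ii) for $j<i$.

In a full plan $P=\emptyset$. So if a terminal pair $\{u,v\}$ is not connected,
then $u$ and $v$ each reach a root of price at least $d(u,v)$. Apply
Lemma~\ref{lem:merge}, taking the budget of a component to be the total price of
its roots.
\end{proof}

\section{Clustering and patching}\label{sec:structure}

In this section we show that there is a nearly optimal full plan whose
configurations all have short descriptions. We define the clusters and state
this result in Section~\ref{sec:clustering}, construct the plan in
Section~\ref{sec:construction}, and bound its cost in Section~\ref{sec:cost}.
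Randomness is used only to prove that the plan exists.

\subsection{Clustering}\label{sec:clustering}

Fix a level $1\le i\le m$ and a radius $r\in[2^{i-4},2^{i-3}]$, and let
$\delta=2^{i-h}$. Assign each $u\in S$ to the first $x\in N_{i-4}$ for which
\[
d(x,c_{i-h}(u))\le\delta\lfloor r/\delta\rfloor .
\]
Such a point exists, since $c_{i-4}(u)$ qualifies. The points assigned to $x$
form an {\em $i$-cluster}, which is a union of $(i-h)$-cells and lies in
$B(x,r+\delta)$. So for each $r$, a set of diameter $O(2^i)$ meets $\lesssim1$
clusters. As $r$ varies we obtain at most $2^h$ different partitions of $S$.

Say that a set (or an edge) is {\em cut} if, for some $x\in N_{i-4}$, one of the
two balls $B(x,r\pm2\delta)$ contains some but not all of its points. A point
$u$ is {\em marginal} if $|d(x,u)-r|\le2\delta$ for some $x\in N_{i-4}$.

\begin{lemma}\label{lem:cluster}
Every set $U\subseteq S$ and point $u\in S$ satisfy
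\begin{enumerate}
\item
Probability: For uniformly random $r$, we have
$\Pr[U\text{ is cut}]\lesssim2^{-i}\diam(U)$ and
$\Pr[u\text{ is marginal}]\lesssim2^{-h}$.
\item
Uncut sets: Suppose $U$ is not cut. If it meets the cluster of $x$, then
$U\subseteq B(x,r+2\delta)$. If it meets two clusters, then all its points are
marginal.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) we may assume $\diam(U)\le2^i$. Then $\lesssim1$ points $x\in N_{i-4}$
are close enough to matter. Each cuts $U$ only for $r$ in two intervals of
length at most $\diam(U)$, and makes $u$ marginal only for $r$ in an interval of
length $4\delta$.

For (ii), an uncut set that meets $B(x,r+2\delta)$ is contained in it. If $U$
meets the clusters of $x$ and of a later point, then some $v\in U$ has
$d(x,c_{i-h}(v))>r-\delta$. So $v\notin B(x,r-2\delta)$, and the uncut set $U$
lies in $B(x,r+2\delta)\setminus B(x,r-2\delta)$.
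\end{proof}

\begin{definition}\label{def:compact}
A plan is {\em compact} if each of its configurations $(A,P,R)$, say of level
$i$, can be given a {\em location} $x\in N_i$ so that the following hold for
$B=B(x,2^{i+2})$.
\begin{enumerate}
\item
Region: $A$ is obtained from a union of $i$-cells contained in $B$ by
intersecting it with one $j$-cluster (of any radius) for each $j$ with
$i<j\le\min\{i+h,m\}$.
\item
Size: The sets $P,R$, and the sets $Y,Q$ of its step, each have at most $k^2h$
elements and use only points of $N_{i-h}\cap B$.
\item
Children: It has at most $k$ children, all located in $B$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:plan}
There is a compact full plan of cost at most $(1+O(\veps))\OPT$.
\end{theorem}

\subsection{Constructing the plan}\label{sec:construction}

To decide how coarsely a graph must be patched, we measure its length at scale
$2^j$. For $j\in\mathbb{Z}\cup\{\infty\}$, a {\em $j$-cover} of a graph $F$ is a
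family of subsets of $S$, each having diameter at most $2^j$ or exactly two
points, such that every edge of $F$ lies within one of the sets. The
{\em content} $\HH_j(F)$ is the least sum of diameters of a $j$-cover. For
example, a straight path has the same content at all scales, while the content
of a fine square grid is roughly halved each time the scale doubles.

It is immediate that $\HH_j(F)$ is monotone and subadditive in $F$, and
nonincreasing in $j$. Further, $\HH_j(F)=w(F)$ for $j\le0$, and
\begin{equation}\label{eq:coarse}
\HH_j(F)=\HH_\infty(F)\le2^j \qquad\text{whenever } \diam(V(F))\le2^j .
\end{equation}

\begin{lemma}\label{lem:coarea}
Choose the radius of level $i$ uniformly at random, and let $Z$ be the set of
endpoints of the cut edges of $F$. Then $\E|c_j(Z)|\lesssim2^{-i}\HH_j(F)$ for
every integer $j$.
\end{lemma}

\begin{proof}
Take an optimal $j$-cover. Every point of $Z$ lies in a set of the cover that is
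cut, and every set of the cover meets $\lesssim1$ $j$-cells. Now sum the bound of
Lemma~\ref{lem:cluster}(i) over the cover.
\end{proof}

Fix an optimal forest without isolated vertices; below, a {\em tree} always
means one of its components. The {\em level} of a tree $T$ is the largest $i$
with $\rho_i\le\veps w(T)$. It lies between $1$ and $m$, and a tree of level at
most $i$ satisfies
\begin{equation}\label{eq:tree}
w(T)<2^{i+1-t}/\veps\le2^{i-2}.
\end{equation}

We build a hierarchy of {\em nodes} from the top down, ignoring each tree until
we reach its level. A node of level $i$ is a triple $(A,F,P)$ of a region, a
graph and a set of portals, with three invariants:
\begin{itemize}
\item[(a)] $A\cup V(F)$ is nonempty and has diameter at most $2^i$.
\item[(b)] $P\subseteq V(F)$, and every component of $F$ contains a point of $P$.
\item[(c)] Every point of $A$ that lies on a tree of level above $i$ belongs to
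$V(F)$.
\end{itemize}
The top node is $(S,\emptyset,\emptyset)$, at level $m$. A node of level
$i\ge1$ is split as follows.

\paragraph{Opening trees.}
For each tree $T$ of level $i$ that meets $A$, pick a vertex $u$ of $T$, make
$c_{i-t}(u)$ a root, and add to $F$ both $T$ and the edge $\{u,c_{i-t}(u)\}$.
The length of this edge and the price of the root are each at most
$\rho_i\le\veps w(T)$. Let $F'$ be the resulting graph and $Q$ the set of new
roots, and put
\[
P'=P\cup(V(F')\cap N_{i-2t})\supseteq P\cup Q .
\]
By \eqref{eq:tree} the new vertices are within distance $2^{i-1}$ of $A$, so
$\diam(A\cup V(F'))\le2^{i+1}$.

\paragraph{Cutting.}
Let $g$ be the least integer in $[i-h,i-t]$ with $\HH_g(F')\le2^{i+2}$, or
$g=i-t$ if there is none. Given a radius $r$ of level $i$, let $C$ be the set of
cut edges of $F'$ and $Z$ the set of their endpoints. Choose $r$ uniformly at
random, conditioned on $|c_g(Z)|\le k$. This condition always holds if $g=i-t$,
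and otherwise it has probability at least $\frac12$ by Lemma~\ref{lem:coarea}
and Markov's inequality. So the conditioning at most doubles the bounds of
Lemmas~\ref{lem:cluster}(i) and~\ref{lem:coarea}.

\paragraph{Patching.}
Delete the edges of $C$ from $F'$, keeping all vertices, and call the resulting
components {\em fragments}. The {\em patch} of a fragment is the union of the
paths $z=c_0(z),c_1(z),\ldots,c_g(z)$ over its points $z\in Z$. (These paths are
trivial if $g\le0$.) Its {\em anchors} are the ends $c_g(z)$ of these paths,
together with its points in $P'$. In place of the cut edges we buy a spanning
forest $Y$ of the graph with edges $\{c_g(u),c_g(v)\}$, where $\{u,v\}\in C$.

Each $i$-cluster $U$ of radius $r$ that meets $A\cup V(F')$ now yields a child
$(A\cap U,F_U,P_U)$. Here $F_U$ is the union of the fragments that meet $U$ and
their patches, and $P_U$ is the set of their anchors. A fragment that meets
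several clusters is copied to all of them.

\medskip
The children satisfy the invariants. A fragment is connected by uncut edges, so
its vertex set is uncut. By Lemma~\ref{lem:cluster}(ii) each child then lies in
a ball of radius $r+2\delta+2^g\le2^{i-2}$, which gives (a). A fragment either
contains a point of $Z$ or is a whole component of $F'$, so it has an anchor,
which gives (b). A point of $A\cap U$ on a tree of level at least $i$ is a
vertex of $F'$ whose fragment meets $U$, which gives (c). At level $0$ the
graphs have no edges by (a), and there we put $F'=F$.

We associate with a node $(A,F,P)$ of level $i$ the configuration $(A,P,R)$,
where $R$ has two parts. The first is a forest on $P$ that connects two portals
exactly when $F$ does. The second consists of the {\em pending} pairs: the
terminal pairs of level above $i$ that have a point in $A$ and lie on a tree of
level at most $i$.

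\begin{lemma}\label{lem:valid}
These configurations, with the sets $Y$ and $Q$ above, form a compact full plan.
\end{lemma}

\begin{proof}
At levels $m$ and $0$ we have $R=\emptyset$. Consider a node of level $i\ge1$.
The regions of its children partition $A$. Let $G$ be as in
Definition~\ref{def:step}. The anchors of any one fragment are portals of a
common child and are connected in its graph, so $G$ connects them. For every cut
edge, $Y$ connects anchors of the fragments at its two ends. Hence
\begin{equation}\label{eq:anchors}
\text{$G$ connects all anchors of all fragments within any one component of $F'$.}
\end{equation}
Every component of $F'$ contains a point of $P\cup Q$, and the points of $P'$
are anchors of their own fragments. So \eqref{eq:anchors} gives condition (ii)
of Definition~\ref{def:step}, and condition (i) for the first part of $R$.

For the pending pairs and for condition (iii), take a terminal pair $\{u,v\}$ of
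level at least $i$ with $u\in A$, and let $T$ be its tree. By \eqref{eq:ends} we
have $u,v\in N_{i-2t}$.
\begin{itemize}
\item
If $T$ has level below $i$, then the pair is pending at the child whose region
contains $u$, so it is an edge of $G$.
\item
If $T$ has level $i$, then $T\subseteq F'$ and $u,v\in P'$, so $G$ connects $u$
to $v$ by \eqref{eq:anchors}.
\item
If $T$ has level above $i$, then the pair is not pending. By (c) we have
$u\in P'$, so $G$ connects $u$ to $P\cup Q$ by \eqref{eq:anchors}.
\end{itemize}

It remains to verify compactness. Locate a node of level $i$ at $c_i(u)$, for
any $u\in A\cup V(F)$. By (a) and \eqref{eq:tree}, the ball $B$ contains the
$i$-cells meeting $A$, the pending pairs, the graph $F'$, the patches and the
locations of the children. There are $\lesssim1$ children, so at most $k$.

The region $A$ is the intersection of one $j$-cluster for each $j$ with
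$i<j\le m$. For $j>i+h$ this cluster is a union of $i$-cells, so it contains
every $i$-cell meeting $A$. We may therefore replace all these clusters by the
union of the $i$-cells meeting $A$, and $A$ has the required form.

The sets $Y$ and $Q$ have at most $k$ elements, and use only points of
$N_{i-h}$. Each portal of the node was introduced by an ancestor, as a point of
$V(F')\cap N_{j-2t}$ or of $c_g(Z)$, where $j>i$ is the level of the ancestor.
So each ancestor introduces at most $2k$ portals, all in $N_{j-h}$. The portals
inherited from levels $j\ge i+h$ lie in $N_i\cap B$, and together number at most
$k$. Hence $P\subseteq N_{i-h}$ and $|P|\le2kh$. The pending pairs lie in
$N_{i-2t}\cap B$ by \eqref{eq:ends}, and so $|R|\le2kh+k^2\le k^2h$.
\end{proof}

\subsection{Bounding the cost}\label{sec:cost}

We mark the objects of a node $\nu$ by a subscript, and write $i(\nu)$ for its
level. For $i(\nu)\ge1$ let $D_\nu$ be the total weight of the trees opened at
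$\nu$. Let the {\em excess} $X_\nu$ be the sum of three terms: the weight of the
second and later copies of fragments; the weight of the union of the patches in
a child, summed over the children; and $2^{g+1}|c_g(Z)|$. Each edge of $Y$ is at
most $2^{g+1}$ longer than a cut edge that gave rise to it, and
$|Y|\le|c_g(Z)|$. Therefore
\begin{align*}
w(Y_\nu)+\rho_{i(\nu)}|Q_\nu| &\le w(C_\nu)+X_\nu+\veps D_\nu,\\
w(C_\nu)+\sum_{\mu\text{ child of }\nu}w(F_\mu) &\le w(F_\nu)+(1+\veps)D_\nu+X_\nu .
\end{align*}
Let $W$, $D$ and $X$ be the sums of $w(C_\nu)$, $D_\nu$ and $X_\nu$ over all
nodes of positive level. These are bounded random variables. Since the top graph
is empty, summing the two inequalities gives
\begin{equation}\label{eq:totals}
\text{cost of the plan}\le W+X+\veps D
\qquad\text{and}\qquad
W\le(1+\veps)D+X .
\end{equation}
We first show that a tree is rarely opened more than once.

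\begin{lemma}\label{lem:open}
$\E D\le(1+\veps)\OPT$.
\end{lemma}

\begin{proof}
Let $T$ be a tree of level $j$, and call a node {\em active} if its region meets
$T$. Then $T$ is opened once at each active node of level $j$. An active node of
level $i>j$ has $\lesssim1$ active children, and has only one unless $V(T)$
meets two clusters. By Lemma~\ref{lem:cluster}, that event has probability
$\lesssim2^{-i}w(T)+2^{-h}$. So the expected number of active nodes of level $j$
is at most $e^\alpha$, where by \eqref{eq:tree}
\[
\alpha\lesssim\sum_{j<i\le m}\left(2^{-i}w(T)+2^{-h}\right)
\le2^{1-t}/\veps+2^{-t}.
\]
By the choice of $t$ we have $\alpha\le\veps/8$, so $e^\alpha\le1+\veps$.
\end{proof}

The excess will be charged to differences of contents. The point of the next
lemma is that its second bound does not depend on the number of levels.

\begin{lemma}\label{lem:telescope}
For every outcome of the random choices and every integer $s\ge0$,
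\[
\sum_\nu w(F'_\nu)\le mW
\qquad\text{and}\qquad
\sum_\nu\left(\HH_{i(\nu)-s}(F'_\nu)-\HH_\infty(F'_\nu)\right)\le(s+1)W .
\]
\end{lemma}

\begin{proof}
For integers $i\le m$ and for $j\in\mathbb{Z}\cup\{\infty\}$, let
\[
\Phi_j(i)=\sum_{i(\nu)=i}\HH_j(F'_\nu)+\sum_{i(\nu)>i}w(C_\nu).
\]
Every edge of $F'_\nu$ is either cut or passed to a child, so monotonicity and
subadditivity give $\Phi_j(i)\le\Phi_j(i-1)$. Since $\Phi_j(i)=W$ for $i\le0$,
we always have $0\le\Phi_j(i)\le W$. Taking $j=0$ proves the first bound.

The graphs $F'_\nu$ of level $j-1$ have diameter at most $2^j$, so
$\Phi_j(j-1)=\Phi_\infty(j-1)$ by \eqref{eq:coarse}. Hence the nodes of level
$i$ contribute to the second sum
\[
\Phi_{i-s}(i)-\Phi_\infty(i)
\le\Phi_{i-s}(i-s-1)-\Phi_\infty(i)
=\Phi_\infty(i-s-1)-\Phi_\infty(i).
\]
Summed over $i=1,\ldots,m$, this telescopes to at most $(s+1)W$.
\end{proof}

\begin{lemma}\label{lem:excess}
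$\E X\le\veps\,\E W$.
\end{lemma}

\begin{proof}
Fix a node $\nu$ of level $i\ge1$, and take expectations over its radius only.
Recall that it has $\lesssim1$ children. By Lemma~\ref{lem:cluster} a fragment
is copied only if all its points are marginal, so the extra copies have expected
weight $\lesssim2^{-h}w(F')$. For each $j<g$ the patches contain at most
$|c_j(Z)|$ distinct edges $\{c_j(z),c_{j+1}(z)\}$, each of length at most
$2^{j+1}$. So by Lemma~\ref{lem:coarea},
\[
\E X_\nu
\lesssim2^{-h}w(F')+\sum_{j\le g}2^j\,\E|c_j(Z)|
\lesssim2^{-h}w(F')+\sum_{j\le g}2^{j-i}\HH_j(F').
\]
In the last sum, the term $j=g$ is at most twice the term $j=g-1$, and the terms
$j<i-h$ total at most $2^{-h}w(F')$. For $i-h\le j<g$, the choice of $g$ and
\eqref{eq:coarse} give $\HH_j(F')>2^{i+2}\ge2\HH_\infty(F')$, and so
$\HH_j(F')\le2(\HH_j(F')-\HH_\infty(F'))$. As $g\le i-t$, we obtain
\[
\E X_\nu\lesssim
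2^{-h}w(F')+\sum_{s>t}2^{-s}\left(\HH_{i-s}(F')-\HH_\infty(F')\right).
\]
Now sum over the nodes, take expectations over all radii, and apply
Lemma~\ref{lem:telescope}:
\[
\E X\lesssim\Big(m2^{-h}+\sum_{s>t}(s+1)2^{-s}\Big)\E W\lesssim t2^{-t}\,\E W .
\]
The lemma follows from the choice of $t$.
\end{proof}

By \eqref{eq:totals} and Lemmas~\ref{lem:open} and~\ref{lem:excess}, we have
$(1-\veps)\E W\le(1+\veps)^2\OPT$, and the expected cost of the plan is at most
$(1+\veps)\E W+\veps(1+\veps)\OPT\le(1+O(\veps))\OPT$. Every outcome is a compact
full plan by Lemma~\ref{lem:valid}, so this proves Theorem~\ref{thm:plan}.

\section{Dynamic programming}\label{sec:dynamic}

It remains to search over the compact plans.

\begin{theorem}\label{thm:dynamic}
The edges and roots bought by a cheapest compact full plan can be computed
deterministically in time $|S|\cdot2^{k^{O(1)}h^2}$.
\end{theorem}

Theorem~\ref{thm:main} follows. After the reductions of
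Section~\ref{sec:prelim} and Lemma~\ref{lem:pairs}, we compute a cheapest
compact full plan, which costs at most $(1+O(\veps))\OPT$ by
Theorem~\ref{thm:plan}. Lemma~\ref{lem:sound} turns it into a feasible graph,
and we output a spanning forest of that graph. For the runtime, note that
$k=(2^{\ddim}/\veps)^{O(\ddim)}$ and $h=O(t+\log\log n)$, that the reductions
take time $2^{O(\ddim)}n\log(n/\veps)$, and that the instances they produce have
at most $n$ points in total. We now prove Theorem~\ref{thm:dynamic}.

\paragraph{Table description.}
The table has an entry for each level $0\le i\le m$, each location $x\in N_i$,
and each configuration that Definition~\ref{def:compact} allows there. The ball
$B=B(x,2^{i+2})$ contains $2^{O(\ddim)}$ $i$-cells, and for each $j>i$ it meets
$2^{h+O(\ddim)}$ $j$-clusters over all radii. So there are at most
$2^{2^{O(\ddim)}}\cdot2^{h(h+O(\ddim))}$ regions. Since
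$|N_{i-h}\cap B|\le2^{O(h\ddim)}$, there are $2^{O(k^2h^2\ddim)}$ choices for
each of $P,R,Y,Q$. A location therefore has $2^{k^{O(1)}h^2}$ entries. A step
has at most $k$ children, located among $2^{O(\ddim)}$ points, so an entry has
$2^{k^{O(1)}h^2}$ candidate steps.

\paragraph{Program execution.}
An entry of level $0$ has value $0$ if $R=\emptyset$, and $\infty$ otherwise.
For $i=1,\ldots,m$, the value of an entry is the minimum, over its candidate
steps that satisfy Definition~\ref{def:step}, of the cost of the step plus the
values of its children. By induction, this is the least cost of a compact plan
for the entry.

The balls and clusters are computed from the lists of nearby net points, in time
$2^{h+O(\ddim)}$ per point and level. By \eqref{eq:ends}, at most $k^2$ terminal
pairs of level $i$ have a point in $B$, so a step can be checked in time
$|B|\cdot(kh)^{O(1)}$. Each point lies in $2^{O(\ddim)}$ of the balls $B$ of each
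level, and $m\le2^h$, so the total time is $|S|\cdot2^{k^{O(1)}h^2}$. Finally,
starting from a cheapest level-$m$ entry for $(S,\emptyset,\emptyset)$, we follow
the minimizing steps and collect their edges and roots, visiting each entry at
most once.

\begin{thebibliography}{GGK{$^+$}18}

\bibitem[AGH{$^+$}25]{AGHJM-25}
Ali Ahmadi, Iman Gholami, MohammadTaghi Hajiaghayi, Peyman Jabbarzade, and
Mohammad Mahdavi.
\newblock Breaking a long-standing barrier: $2-\veps$ approximation for
{S}teiner forest.
\newblock In {\em FOCS}, 2025.

\bibitem[AKR95]{AKR-95}
Ajit Agrawal, Philip Klein, and R.~Ravi.
\newblock When trees collide: An approximation algorithm for the generalized
{S}teiner problem on networks.
\newblock {\em SIAM J. Comput.}, 24(3):440--456, 1995.

\bibitem[Aro98]{A-98}
Sanjeev Arora.
\newblock Polynomial time approximation schemes for {E}uclidean traveling
salesman and other geometric problems.
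\newblock {\em J. ACM}, 45(5):753--782, 1998.

\bibitem[BG13]{BG-13}
Yair Bartal and Lee-Ad Gottlieb.
\newblock A linear time approximation scheme for {E}uclidean {TSP}.
\newblock In {\em FOCS}, pages 698--706, 2013.

\bibitem[BG21]{BG-21}
Yair Bartal and Lee-Ad Gottlieb.
\newblock Near-linear time approximation schemes for {S}teiner tree and forest
in low-dimensional spaces.
\newblock In {\em STOC}, pages 1028--1041, 2021. arXiv:1904.03611.

\bibitem[BGK16]{BGK-16}
Yair Bartal, Lee-Ad Gottlieb, and Robert Krauthgamer.
\newblock The traveling salesman problem: Low-dimensionality implies a
polynomial time approximation scheme.
\newblock {\em SIAM J. Comput.}, 45(4):1563--1581, 2016.

\bibitem[BHM11]{BHM-11}
MohammadHossein Bateni, MohammadTaghi Hajiaghayi, and D\'{a}niel Marx.
\newblock Approximation schemes for {S}teiner forest on planar graphs and
graphs of bounded treewidth.
\newblock {\em J. ACM}, 58(5):21:1--21:37, 2011.

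\bibitem[BKM15]{BKM-15}
Glencora Borradaile, Philip~N. Klein, and Claire Mathieu.
\newblock A polynomial-time approximation scheme for {E}uclidean {S}teiner
forest.
\newblock {\em ACM Trans. Algorithms}, 11(3), 2015.

\bibitem[BLW19]{BLW-19}
Glencora Borradaile, Hung Le, and Christian Wulff-Nilsen.
\newblock Greedy spanners are optimal in doubling metrics.
\newblock In {\em SODA}, pages 2371--2379, 2019.

\bibitem[CC08]{CC-08}
Miroslav Chleb\'{\i}k and Janka Chleb\'{\i}kov\'{a}.
\newblock The {S}teiner tree problem on graphs: Inapproximability results.
\newblock {\em Theor. Comput. Sci.}, 406(3), 2008.

\bibitem[CHJ16]{Chan-16}
T.-H.~Hubert Chan, Shuguang Hu, and Shaofeng H.-C. Jiang.
\newblock A {PTAS} for the {S}teiner forest problem in doubling metrics.
\newblock In {\em FOCS}, pages 810--819, 2016.

\bibitem[EKM12]{EKM-12}
David Eisenstat, Philip Klein, and Claire Mathieu.
\newblock An efficient polynomial-time approximation scheme for {S}teiner
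forest in planar graphs.
\newblock In {\em SODA}, pages 626--638, 2012.

\bibitem[Fed69]{F-69}
Herbert Federer.
\newblock {\em Geometric Measure Theory}.
\newblock Springer, 1969.

\bibitem[FL24]{FL-24}
Andreas~Emil Feldmann and Michael Lampis.
\newblock Parameterized algorithms for {S}teiner forest in bounded width graphs.
\newblock In {\em ICALP}, pages 61:1--61:20, 2024.

\bibitem[GGK{$^+$}18]{GGKMSSV-18}
Martin Gro{\ss}, Anupam Gupta, Amit Kumar, Jannik Matuschke, Daniel~R. Schmidt,
Melanie Schmidt, and Jos\'{e} Verschae.
\newblock A local-search algorithm for {S}teiner forest.
\newblock In {\em ITCS}, 2018. arXiv:1707.02753.

\bibitem[Got15]{G-15}
Lee-Ad Gottlieb.
\newblock A light metric spanner.
\newblock In {\em FOCS}, pages 759--772, 2015.

\bibitem[GR08]{GR-08}
Lee-Ad Gottlieb and Liam Roditty.
\newblock An optimal dynamic spanner for doubling metric spaces.
\newblock In {\em ESA}, pages 478--489, 2008.

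\bibitem[GT25]{GT-25}
Anupam Gupta and Vera Traub.
\newblock Steiner forest: A simplified better-than-2 approximation.
\newblock arXiv:2511.18460, 2025.

\bibitem[KL04]{KL-04}
Robert Krauthgamer and James~R. Lee.
\newblock Navigating nets: Simple algorithms for proximity search.
\newblock In {\em SODA}, 2004.

\bibitem[Tal04]{T-04}
Kunal Talwar.
\newblock Bypassing the embedding: Algorithms for low dimensional metrics.
\newblock In {\em STOC}, pages 281--290, 2004.

\end{thebibliography}

\end{document}
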